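\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm i}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathrm H}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\LF}{L_{\mathrm{FSL}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the asymptotic expansion for the relative Reshetikhin-Turaev invariants of fundamental shadow link pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

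\begin{document}
\maketitle

\begin{abstract}
Pandey and Wong proved the asymptotic expansion conjecture for the relative Reshetikhin-Turaev invariants of every pair $(M,L)$ whose complement is a fundamental shadow link complement, provided that the cone structure is close to the complete structure and the cone angles are less than $\pi$. We give a short proof of their theorem. Once the colors are centered, the Poisson summation formula turns any rational Dehn filling into one integral operator with a Gaussian kernel. No continued fractions, Gauss sums or cancellations between Fourier coefficients are needed, and all non-leading frequencies of the filling are estimated on a single contour.
\end{abstract}

\tableofcontents

\section{Introduction}

Wong and Yang \cite{WY1} conjectured that the relative Reshetikhin-Turaev invariants of a framed link $L$ in a closed oriented $3$-manifold $M$ detect the complex volume of a hyperbolic cone metric whose cone angles are read off from the colors. For trivial colors this is the volume conjecture of Chen and Yang \cite{CY}. In \cite{WY4} they refined it as follows.

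Let $L$ have $n$ components, and let $\mathbf m^{(r)}\in\{0,\dots,r-2\}^n$ be colorings indexed by the odd integers $r$. Assume that the sign $\mu_k$ of $m_k^{(r)}-\frac r2$ is eventually constant for each $k$, and put
$$\theta_k^{(r)}=\mu_k\Big(\frac{4\pi m_k^{(r)}}{r}-2\pi\Big).$$
Let $M^{(r)}$ be $M$ with a hyperbolic cone metric having these angles along $L$. Write $\HH^{(r)}(\gamma_k)$ for the logarithmic holonomy of the $k$-th framing curve, and $\mathbb T^{(r)}$ for the adjoint twisted Reidemeister torsion of $M\setminus L$ at this metric, taken with respect to the meridians of $L$.

\begin{conjecture}[{\cite[Conjecture 1.1]{WY4}}]\label{conj}
If $\boldsymbol\theta^{(r)}$ converges to $\boldsymbol\theta$, then at the root of unity $e^{2\pi\ii/r}$
$$\RT_r(M,L,\mathbf m^{(r)})=C_r\,\frac{e^{\frac12\sum_k\mu_k\HH^{(r)}(\gamma_k)}}{\sqrt{\pm\mathbb T^{(r)}}}\;e^{\frac r{4\pi}(\Vol(M^{(r)})+\ii\CS(M^{(r)}))}\Big(1+O\Big(\frac1r\Big)\Big),$$
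where $|C_r|=1$ and $C_r$ does not depend on the geometric structure.
\end{conjecture}

Let $\LF\subset M_c=\#^{c+1}(S^2\times S^1)$ be a fundamental shadow link, with meridians $u_1,\dots,u_n$ and complement $X$. Every closed oriented $3$-manifold is a filling of some such $X$ \cite{CT}. Conjecture \ref{conj} was proved in \cite{WY4} for integral fillings of $X$ with small cone angles. Pandey and Wong then treated all rational fillings. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.3]{PW}}]\label{main}
There is a $\delta>0$, depending only on $\LF$, with the following property. Let $M\setminus L$ be homeomorphic to $X$, and let $\boldsymbol\theta\in[0,\pi)^n$ be the cone angles of a hyperbolic cone structure on $(M,L)$ with $|\HH(u_k)|<\delta$ for all $k$. Then Conjecture \ref{conj} holds for $(M,L)$ and the limiting angles $\boldsymbol\theta$.
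\end{theorem}

As in \cite{PW}, two special cases follow.

\begin{theorem}\label{small}
If $M\setminus L$ is homeomorphic to $X$, then Conjecture \ref{conj} holds for $(M,L)$ and all sufficiently small $\boldsymbol\theta$.
\end{theorem}

\begin{theorem}\label{long}
If $M$ is the $(p_k,q_k)$-filling of $X$, $L$ is the union of the cores, and every $|p_k|+|q_k|$ exceeds a constant depending only on $\LF$, then Conjecture \ref{conj} holds for all $\boldsymbol\theta\in[0,\pi)^n$.
\end{theorem}

For integral fillings, the angle $2\pi$ has recently been reached by Shen \cite{S} and by Meng, Wu, Yang and Yang \cite{MWYY}. Both papers rest on an exponentially accurate reflection symmetry of quantum $6j$-symbols, which we do not need. Neither carries out the rational case; for it, \cite[Remark 1.8]{MWYY} refers to the techniques of \cite{PW} and related papers.

The proof in \cite{PW} expands each slope in a continued fraction and evaluates the resulting Gauss sums. It then locates the leading Fourier coefficients by congruences, shows that some of them add up and others cancel, and bounds the rest on several contours. Our proof differs in three ways.
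\begin{enumerate}[(1)]
\item We regard the invariant as an antiperiodic function on a lattice. Antiperiodization intertwines Dehn filling with the metaplectic representation, so every slope is handled by one formula (Proposition \ref{poisson}).
\item This formula has a single leading term. The other frequencies are bounded, summably, by integrating by parts on the contour of that term (Proposition \ref{asym}).
\item We sum each $6j$-symbol before filling. The remaining Hessian is then the Jacobian in the torsion formula, and $e^{\frac12\sum\mu_k\HH(\gamma_k)}$ is a term of a Taylor expansion.
\end{enumerate}
The results we quote are stated in Section \ref{prelim}, and none of them concerns the asymptotics of a filling. The estimates for $6j$-symbols, which \cite{PW} largely takes from \cite{BDKY,WY4}, are proved here.

Several ideas are borrowed. The intertwining in (1) is classical \cite{W,HB}, and Charles and March\'e \cite{CMa} studied Dehn fillings from a related viewpoint at the standard root of unity. Combining Poisson summation with the saddle point method is Ohtsuki's approach \cite{O}. The horizontal contour through the saddle point is used in \cite{WY1,PW}, and choosing signs to make that contour favorable is an idea of \cite{PW}. The Taylor expansion in (3) is noted in \cite[Remark 1.5]{MWYY}. Our coordinates for the $6j$-symbol are a symmetric form of those in \cite[Section 4]{BDKY}. For real angles, the leading term in Lemma \ref{6j} is found in \cite{CM,WY4}.

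\subsection*{Plan of this paper}
Section \ref{prelim} collects the quoted results. Section \ref{comp} rewrites the invariants in centered colors, and Section \ref{PS} derives the filling formula. In Section \ref{asymp} we find the asymptotics for $\LF$ itself (Proposition \ref{local}), apply the filling formula (Proposition \ref{asym}), and deduce the theorems.

\section{Preliminaries}\label{prelim}

Throughout, $r$ is odd, $\ii=\sqrt{-1}$, and
$$\lambda=\frac r{4\pi},\qquad [N]=\frac{\sin(2\pi N/r)}{\sin(2\pi/r)},\qquad D_r=\frac{\sqrt r}{2\sin(2\pi/r)},\qquad \{N\}!=\prod_{j=1}^N2\sin\frac{2\pi j}r.$$
The symbol $\doteq$ means equality up to a factor of modulus one that does not depend on the colors. The letter $\epsilon$ denotes a positive constant that depends only on $\LF$ and may be decreased as we go.

\subsection{Relative Reshetikhin-Turaev invariants}\label{RT}
Let $M$ be given by surgery on $L'\subset S^3$. Let $e_m$ be the $m$-th Chebyshev polynomial in the skein algebra of the annulus, and let $\Omega_r=D_r^{-1}\sum[m+1]e_m$, summed over the even $m\leq r-3$. Then
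$$\RT_r(M,L,\mathbf m)\doteq D_r^{-1}\langle e_{m_1},\dots,e_{m_n},\Omega_r,\dots,\Omega_r\rangle_{L\cup L'},$$
where $\langle\ \rangle$ is the Kauffman bracket at $e^{\pi\ii/r}$ and the omitted factor depends only on $r$ and the signature of $L'$. We use three standard facts \cite{BHMV,Li}. The invariant is unchanged when a color $m$ is replaced by $r-2-m$. For even $m$, a positive twist on a strand colored $m$ contributes $e^{\pi\ii m(m+2)/r}$. For even $m$ and $m'$, a $0$-framed meridian colored $m'$ around such a strand contributes $[(m+1)(m'+1)]/[m+1]$.

\subsection{Hyperbolic cone manifolds}
Let $X$ be a cusped hyperbolic $3$-manifold with peripheral bases $(u_k,v_k)$, where $u_k\cdot v_k=1$. We parametrize the structures near the complete one by $z\in\CC^n$, with $\HH(u_k)=2\ii z_k$. Let $\Phi$ be the Neumann-Zagier potential \cite{NZ} and put $\Psi(z)=\Phi(2\ii z)/\ii$. Then $\Psi$ is holomorphic near $0$, even in each variable, and
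\begin{equation}\label{NZ}
\partial_k\Psi=\HH(v_k),\qquad\Psi(0)=\Vol(X)+\ii\CS(X).
\end{equation}
A pair $(M,L)$ with $M\setminus L=X$ is determined by its meridians and framing curves
$$\Upsilon_k=p_ku_k+q_kv_k,\qquad\gamma_k=\bar p_ku_k+\bar q_kv_k,\qquad A_k=\begin{pmatrix}p_k&q_k\\ \bar p_k&\bar q_k\end{pmatrix}\in\mathrm{SL}(2;\ZZ).$$
A small solution $z$ of the equations $\HH(\Upsilon_k)=\ii\theta_k$ gives a cone metric with angles $\theta_k$, for which
\begin{equation}\label{VCS}
\Vol+\ii\CS=\Psi(z)+\sum_k\Big(\frac{\theta_k\HH(\gamma_k)}4-\frac{z_k\HH(v_k)}2\Big).
\end{equation}
The real part of (\ref{VCS}) comes from \cite{NZ}, and the imaginary part is the definition of $\CS$ modulo $\pi^2$; see \cite[Definition 2.1]{WY1}. A cone metric with angles in $(0,\pi)$ is determined by its angles \cite{Ko}.

\subsection{Quantum $6j$-symbols}
Number the edges of a tetrahedron so that its \emph{vertices} are the triples $123$, $156$, $246$, $345$ and its \emph{quadrilaterals} are $1245$, $1346$, $2356$. Given even colors $m_1,\dots,m_6$, let $T_1,\dots,T_4$ and $Q_1,Q_2,Q_3$ be their half-sums over these sets, and put $Q_4=r-2$. The $6j$-symbol vanishes unless $T_i\leq Q_j$ for all $i,j\leq4$, and in that case it is
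\begin{equation}\label{racah}
\ii^{-\sum m_e}\prod_{i=1}^4\Delta_i\sum_{\ell=\max T_i}^{\min Q_j}\frac{(-1)^\ell[\ell+1]!}{\prod_{i=1}^4[\ell-T_i]!\prod_{j=1}^3[Q_j-\ell]!}.
\end{equation}
Here $\Delta_i^2=\prod_e[T_i-m_e]!\big/[T_i+1]!$, with $e$ running over the $i$-th vertex, and $\Delta_i$ lies in $\RR_{>0}$ or $\ii\RR_{>0}$. The twelve numbers $T_i-m_e$ are the numbers $Q_j-T_i$ with $j\leq3$, in a different order.

\subsection{Fundamental shadow links}
Glue $c$ truncated tetrahedra by pairing up their $4c$ truncation triangles. The orientable double of the resulting handlebody is $M_c$, and the edges form $\LF$. Its complement $X$ has volume $2cv_8$, where $v_8=3.66\ldots$ is the volume of the regular ideal octahedron. The involution of the double reverses orientation and fixes $\LF$, so we may assume that the homeomorphism in Theorem \ref{main} preserves orientation.

For $z\in\CC^n$, let $z_s\in\CC^6$ list the values of $z$ on the edges of the $s$-th tetrahedron. If all $z_k$ are small and positive, the structure with $\HH(u_k)=2\ii z_k$ is obtained from the hyperideal tetrahedra with dihedral angles $z_s$. There are longitudes $v_k$ and integers $\iota_k$ such that
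\begin{equation}\label{long.hol}
\HH(v_k)=-l_k+\ii\iota_kz_k,
\end{equation}
where $l_k$ is the total length of the edges in the $k$-th component. With the framings $v_k$ and even colors, Costantino's formula \cite{C1,C2} reads
\begin{equation}\label{shadow}
\RT_r(M_c,\LF,\mathbf m)=\prod_{k=1}^n\Big((-1)^{\frac{m_k}2}e^{\frac{\pi\ii m_k(m_k+2)}{2r}}\Big)^{\iota_k}\prod_{s=1}^cD_r\begin{vmatrix}m_{s_1}&m_{s_2}&m_{s_3}\\m_{s_4}&m_{s_5}&m_{s_6}\end{vmatrix}.
\end{equation}
See \cite[Section 2.4]{WY1} for (\ref{long.hol}) and (\ref{shadow}) in these conventions.

\subsection{Twisted Reidemeister torsion}
For $z\in\CC^6$, let $G(z)$ be the symmetric $4\times4$ matrix with unit diagonal whose entries in positions $12,13,23,34,24,14$ are $-\cos z_1,\dots,-\cos z_6$. Thus $\det G(0)=-16$. By \cite[Theorem 1.1]{WY3}, the adjoint torsion of $X$ with respect to the curves $\Upsilon_k$ is
\begin{equation}\label{torsion}
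\mathbb T(z)=\pm\det\Big(\frac{\partial\HH(\Upsilon_j)}{\partial\HH(u_k)}\Big)\prod_{s=1}^c8\sqrt{\det G(z_s)}.
\end{equation}

\subsection{Lobachevsky and double sine functions}
Let $\Lambda(t)=-\int_0^t\log|2\sin x|\,dx$, continued holomorphically to $0<\re t<\pi$ when needed. Uniformly for $0\leq N<r$ we have \cite[Lemma 3.1]{BDKY}
\begin{equation}\label{crude}
\log|\{N\}!|=-2\lambda\Lambda(2\pi N/r)+O(\log r).
\end{equation}
On the same strip put
$$\Lambda_r(t)=\int_0^\infty\Big(\frac{\pi-2t}{2\pi x}-\frac{\pi\sinh((\pi-2t)x)}{r\sinh(2\pi x/r)\sinh(\pi x)}\Big)\frac{dx}x.$$
Then $e^{-2\lambda\Lambda_r}$ is a double sine function \cite{Ru}. It equals $\sqrt{2/r}$ at $\frac\pi r$, and it is multiplied by $2\sin t$ on passing from $t-\frac\pi r$ to $t+\frac\pi r$. Hence
\begin{equation}\label{fine}
\{N\}!=\sqrt{r/2}\;e^{-2\lambda\Lambda_r\left(\frac{2\pi}r(N+\frac12)\right)}\quad\text{for }0\leq N<\tfrac{r-1}2.
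\end{equation}
Moreover $\Lambda_r=\Lambda+O(r^{-2})$ uniformly on compact subsets of the strip.

For $z\in\CC^6$, let $\tau_1,\dots,\tau_4$ and $\eta_1,\eta_2,\eta_3$ be the half-sums of the $z_e$ over the vertices and the quadrilaterals, and put $\eta_4=0$. The formulas
$$a_i=\frac\pi4+\xi-\tau_i,\qquad b_j=\frac\pi4-\xi+\eta_j$$
identify the space of pairs $(z,\xi)$ with the hyperplane $\sum a_i+\sum b_j=2\pi$. Let $\Sigma$ be the simplex on which all $a_i,b_j\geq0$, and define
$$V(z,\xi)=\sum_{i=1}^4\Lambda(a_i)+\sum_{j=1}^4\Lambda(b_j)-\frac12\sum_{i,j=1}^4\Lambda(a_i+b_j).$$
We need the volume formula of Murakami-Yano and Ushijima \cite{MY,U}, in the form given in \cite[proof of Theorem 3.9]{C1} and \cite[Appendix]{BDKY}.

\begin{theorem}\label{volume}
Let $z\in\RR^6$ satisfy $0<a_i+b_j<\pi$ for all $i,j$. Then the $|z_e|$ are the dihedral angles of a truncated hyperideal tetrahedron, and its volume $\Vol(|z|)$ is the maximum of $V(z,\xi)$ over the $\xi$ with $(z,\xi)\in\Sigma$.
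\end{theorem}

By the Schl\"afli formula, the derivative of this volume with respect to an angle is $-\frac12$ times the length of the edge.

\section{Computation of the relative Reshetikhin-Turaev invariants}\label{comp}

We center a color $m\in\{0,\dots,r-2\}$ by setting
$$z(m)=\frac{2\pi(m+1)}r-\pi.$$
These are the points of $\Gamma=\frac{2\pi}r(\ZZ+\frac12)$ in $(-\pi,\pi)$, and $m\mapsto r-2-m$ becomes $z\mapsto-z$. Call a function on $\Gamma^n$ \emph{antiperiodic} if it changes sign when $2\pi$ is added to one variable. There is a unique antiperiodic function $J_{M,L}$, even in each variable, with $J_{M,L}(z(\mathbf m))=\RT_r(M,L,\mathbf m)$. It vanishes when some $z_k=\pi$. We write $J_0$ for $J_{M_c,\LF}$.

On $\Gamma$, the function $e^{\ii\lambda w^2}$ is $2\pi$-periodic and $e^{-2\ii\lambda zw}$ is antiperiodic. So the operators
$$(TJ)(w)=e^{\ii\lambda w^2}J(w),\qquad(SJ)(w)=\frac1{\sqrt r}\sum_{z\in\Gamma/2\pi\ZZ}e^{-2\ii\lambda zw}J(z)$$
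act on antiperiodic functions, and they preserve evenness.

\begin{proposition}\label{moves}
Replacing $(\Upsilon_k,\gamma_k)$ by $(\Upsilon_k,\gamma_k+\Upsilon_k)$ or by $(\gamma_k,-\Upsilon_k)$ changes $J_{M,L}$, up to $\doteq$, by $T$ or by $S$ respectively, acting in the $k$-th variable.
\end{proposition}

\begin{proof}
By evenness it suffices to consider even colors $m,m'$. Put $z=z(m)$ and $w=z(m')$. The first move adds a twist, and
\begin{equation}\label{twist}
\frac{\pi m(m+2)}r=\lambda z^2+\pi m+\Big(\pi-\frac{\pi r}4-\frac\pi r\Big).
\end{equation}
The second move does surgery on the $k$-th component and replaces it by its $0$-framed meridian. By Section \ref{RT}, it acts by the matrix
$$D_r^{-1}[(m+1)(m'+1)]=\frac2{\sqrt r}\sin\frac{2\pi(m+1)(m'+1)}r\doteq\frac{e^{-2\ii\lambda zw}+e^{2\ii\lambda zw}}{\sqrt r}.$$
The points $\pm z(m)$ with $m$ even represent each class of $\Gamma/2\pi\ZZ$ other than $\pi$ exactly once, so this is $S$.
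\end{proof}

Next we put the $6j$-symbol in a symmetric form. Define
\begin{equation}\label{R}
R=\frac1{\sqrt r}\sum_{\ell=\max T_i}^{\min Q_j}\frac{\prod_{i,j=1}^4|\{Q_j-T_i\}!|^{1/2}}{\prod_{i=1}^4\{\ell-T_i\}!\prod_{j=1}^4\{Q_j-\ell\}!},
\end{equation}
and let $R_s$ be its value for the $s$-th tetrahedron. With $z_e=z(m_e)$ and $\xi=\frac{2\pi}r(\ell+\frac74)-\frac{7\pi}4$ we have
\begin{equation}\label{ab}
a_i=\frac{2\pi}r\Big(\ell-T_i+\frac14\Big),\qquad b_j=\frac{2\pi}r\Big(Q_j-\ell+\frac14\Big).
\end{equation}

\begin{proposition}\label{product}
For even colors and $z=z(\mathbf m)$ we have $|J_0(z)|=\prod_s|R_s|$. If $z$ is small, then
$$J_0(z)\doteq e^{\frac{\ii\lambda}2\sum_k\iota_kz_k^2}\prod_sR_s.$$
\end{proposition}

\begin{proof}
Since $[r-N]=-[N]$, we have $[N+1]!\,[r-2-N]!=(-1)^{N+1}[r-1]!$. Apply this to $[\ell+1]!$ and $[T_i+1]!$ in (\ref{racah}), and use $|\{r-1\}!|=r$. It shows that $D_r$ times the $6j$-symbol is
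$$-\sgn([r-1]!)\;\ii^{-\sum m_e}\prod_i\frac{\Delta_i}{|\Delta_i|}\cdot R.$$
This gives the first claim. For small $z$, all $Q_j-T_i$ are near $\frac r4$, so $\Delta_i^2$ has the sign of $(-1)^{T_i+1}[r-1]!$. The $4c$ vertices are glued in pairs with equal colors. Hence the product of all the $\Delta_i/|\Delta_i|$ is $(-1)^{\frac12\sum_{s,i}T_i}=(-1)^{\frac12\sum_{s,e}m_e}$, which cancels the powers of $\ii$. Finally, (\ref{twist}) converts the first product in (\ref{shadow}) into the stated exponential.
\end{proof}

\section{Poisson summation formula}\label{PS}

For $A=\left(\begin{smallmatrix}p&q\\ \bar p&\bar q\end{smallmatrix}\right)\in\mathrm{SL}(2;\ZZ)$ and a Schwartz function $F$ on $\RR$, put
$$(U_AF)(w)=\sqrt{\frac\lambda{\pi|q|}}\int_\RR e^{\ii\lambda\frac{pz^2-2zw+\bar qw^2}q}F(z)\,dz\qquad\text{if }q\neq0,$$
and $(U_AF)(w)=e^{\ii\lambda p\bar pw^2}F(pw)$ if $q=0$. These operators form the metaplectic representation \cite[Chapter 4]{F}: they preserve the Schwartz space, and $U_AU_B=U_{AB}$ up to an eighth root of unity, as one sees by completing the square. The two moves of Proposition \ref{moves} multiply $A_k$ on the left by $\mathsf t=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $\mathsf s=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $U$ be the operator on $\RR^n$ that acts by $U_{A_k}$ in the $k$-th variable, and define an antiperiodic function on $\Gamma^n$ by
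$$(\Pi F)(w)=\sum_{\kappa\in\ZZ^n}(-1)^{\kappa_1+\dots+\kappa_n}F(w+2\pi\kappa).$$

\begin{proposition}\label{poisson}
Let $F$ be smooth and supported in $(-\pi,\pi)^n$, and suppose that $J_0\doteq F+O(\mathcal E)$ on $\Gamma^n\cap[-\pi,\pi]^n$. Then, for a constant $C$ depending only on the $A_k$,
$$J_{M,L}\doteq\Pi UF+O(r^C\mathcal E).$$
\end{proposition}

\begin{proof}
Let $F$ first be any Schwartz function of one variable. Then $T\Pi F=\Pi U_{\mathsf t}F$, because $e^{\ii\lambda w^2}$ is periodic on $\Gamma$. Unfolding the sum and applying the Poisson summation formula on $\Gamma$ gives
\begin{align*}
(S\Pi F)(w)&=\frac1{\sqrt r}\sum_{z\in\Gamma}e^{-2\ii\lambda zw}F(z)\\
&=\sum_{\kappa\in\ZZ}(-1)^\kappa\sqrt{\frac\lambda\pi}\int_\RR e^{-2\ii\lambda z(w+2\pi\kappa)}F(z)\,dz=(\Pi U_{\mathsf s}F)(w).
\end{align*}
Now write each $A_k$ as a word in $\mathsf s$ and $\mathsf t^{\pm1}$, and apply Proposition \ref{moves} to $J_0\doteq\Pi F+O(\mathcal E)$. Each letter multiplies the error by at most $\sqrt r$.
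\end{proof}

\section{Asymptotics of the invariants}\label{asymp}

\subsection{Saddle point approximation}
Let $K\subset\RR^d$ be a closed cube, $\chi$ a smooth function supported in $K$, and $b\in\RR^d$. Let $f$ and $h$ be holomorphic near $K+\ii[0,1]b$. For $\zeta\in\RR^d$ put
$$I(\zeta)=\int_{\RR^d}\chi\,h\,e^{\lambda(f+\ii\zeta\cdot z)}\,dz,\qquad E=\supp\nabla\chi+\ii[0,1]b.$$

\begin{lemma}\label{saddle}
Let $N\geq1$.
\begin{enumerate}[(1)]
\item If $\zeta\neq0$, then $|I(\zeta)|\leq C_N|\zeta|^{-N}\sup|e^{\lambda(f+\ii\zeta\cdot z)}|$, the supremum being over $E\cup(K+\ii b)$.
\item Suppose that $f$ has a critical point $z^*\in K+\ii b$ with $\chi=1$ near $\re z^*$, that $\re f''$ is negative definite on $K+\ii b$, and that $\re f<\re f(z^*)$ on $E$. Then
\begin{align}
I(0)&=\Big(\frac{2\pi}\lambda\Big)^{\frac d2}e^{\lambda f(z^*)}\Big(\frac{h(z^*)}{\sqrt{\det(-f''(z^*))}}+O\Big(\frac1\lambda\Big)\Big),\label{lead}\\
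|I(\zeta)|&\leq C_N\,\lambda^{-\frac d2}\,|e^{\lambda f(z^*)}|\,(\sqrt\lambda\,|\zeta|)^{-N}\qquad\text{if }\zeta\neq0\text{ and }\zeta\cdot b\geq0.\label{rest}
\end{align}
\end{enumerate}
The constants are independent of $\lambda\geq1$ and $\zeta$. They are uniform under small changes of $f$ and $b$, and for $h$ bounded on a fixed neighborhood of $K+\ii[0,1]b$.
\end{lemma}

\begin{proof}
Let $H=he^{\lambda(f+\ii\zeta\cdot z)}$. Differentiating $\int\chi(a)H(a+\ii tb)\,da$ in $t$ and integrating by parts gives
\begin{equation}\label{shift}
I(\zeta)=\int\chi(a)H(a+\ii b)\,da+\ii\int_0^1\!\!\int(b\cdot\nabla\chi)(a)\,H(a+\ii tb)\,da\,dt.
\end{equation}
Each integrand is $e^{-\lambda t\zeta\cdot b}e^{\ii\lambda\zeta\cdot a}$ (with $t=1$ in the first) times a compactly supported smooth function of $a$ that does not involve $\zeta$. Integrating by parts $N$ times gains $(\lambda|\zeta|)^{-N}$, while each derivative costs $O(\lambda)$. This proves (1).

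In (2), the same bound shows that the second term of (\ref{shift}) is exponentially smaller than $e^{\lambda f(z^*)}$, with an extra factor $|\zeta|^{-N}$ when $\zeta\neq0$. In the first term put $y=\sqrt\lambda(a-\re z^*)$. By concavity, $\lambda\re(f-f(z^*))\leq-c_0|y|^2$ on $K+\ii b$ for some $c_0>0$. For $\zeta=0$, a Taylor expansion in $y$ gives (\ref{lead}), since the terms of order $\lambda^{-1/2}$ are odd. Also $\lambda f'=O(\sqrt\lambda|y|)$, so the $N$-th derivatives in $a$ of $\chi he^{\lambda(f-f(z^*))}$ are $O(\lambda^{N/2}(1+|y|)^Ne^{-c_0|y|^2})$. Their $L^1$ norms are $O(\lambda^{(N-d)/2})$, which gives (\ref{rest}).
\end{proof}

\subsection{Convexity and preliminary estimate}
At $(z,\xi)=0$, all $a_i$ and $b_j$ equal $\frac\pi4$ and $V=8\Lambda(\frac\pi4)=v_8$. The eight partial derivatives in the $a_i$ and $b_j$ agree there, so $0$ is a critical point of $V$ on the hyperplane. As $\Lambda''=-\cot$, the Hessian is $-\sum da_i^2-\sum db_j^2$. Hence $V_\xi=0$ has a holomorphic solution $\xi(z)$ near $0$, and
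$$W(z)=V(z,\xi(z))$$
has a nondegenerate local maximum $W(0)=v_8$ on $\RR^6$. For small real $z$ we have $V_{\xi\xi}=-\sum_i(\cot a_i+\cot b_i)<0$ inside $\Sigma$, so $W(z)=\Vol(|z|)$ by Theorem \ref{volume}.

\begin{lemma}\label{max}
$V<v_8$ on $\Sigma\setminus\{0\}$.
\end{lemma}

\begin{proof}
Put $c_{ij}=a_i+b_j$, and suppose first that all $c_{ij}<\pi$. If $z=0$, use the strict concavity in $\xi$. If $z\neq0$, Theorem \ref{volume} gives $V(tz,t\xi)\leq\Vol(t|z|)$ for $0<t<1$. The right side is non-increasing in $t$ by the Schl\"afli formula, and it is less than $v_8$ for small $t$. Now let $t\to1$.

Otherwise we may assume by symmetry that $c_{11}\geq\pi$. The six numbers $a_i,b_j$ with $i,j\geq2$ then have sum at most $\pi$. Let $\Theta(a,b)=\Lambda(a)+\Lambda(b)-\Lambda(a+b)$. On the triangle $a,b\geq0$, $a+b\leq\pi$, this is the volume of the ideal tetrahedron with angles $a,b,\pi-a-b$. There it is non-negative and concave, with maximum $v_3=\Theta(\frac\pi3,\frac\pi3)$ \cite{T,Ri}. Since $\Theta$ is odd and $\pi$-periodic in each variable, we get $\Theta\geq-v_3$ everywhere, and
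$$\Theta(a,b)\leq\Theta\big(\tfrac{\pi-b}2,b\big)=2\Lambda\big(\tfrac b2\big)\qquad\text{for }a\in\RR,\ b\in[0,\pi].$$
Now write
$$2V=\frac23\sum_{i\neq j}\Theta(a_i,b_j)-\frac13\sum_{i\neq j}\Lambda(c_{ij})-\sum_i\Lambda(c_{ii}).$$
The last sum is $\Theta(c_{11}-\pi,c_{22})+\Theta(c_{33},c_{44})\geq0$. The middle sum splits into three groups, one for each $j\geq2$ with $\{j,k,l\}=\{2,3,4\}$, and each group satisfies
$$\Lambda(c_{1j})+\Lambda(c_{j1})+\Lambda(c_{kl})+\Lambda(c_{lk})=\Theta(c_{1j},c_{j1})+\Theta(c_{kl},c_{lk})\geq-v_3+0.$$
In the first sum, bound the six terms containing $a_1$ or $b_1$ by $2\Lambda(b_j/2)$ or $2\Lambda(a_i/2)$. By Jensen's inequality the whole sum is at most $12\Lambda(t/2)+6\Theta(t,t)$, where $t\leq\frac\pi6$ is the mean of the six numbers. This bound increases with $t$, and $\Theta(\frac\pi6,\frac\pi6)=\frac23v_3$. Since $\Lambda(\frac\pi{12})<0.433$ and $v_3<1.015$, we conclude that
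$$V\leq4\Lambda\big(\tfrac\pi{12}\big)+\tfrac{11}6v_3<3.6<v_8.\qedhere$$
\end{proof}

By (\ref{crude}) and (\ref{ab}), each summand of (\ref{R}) has modulus
\begin{equation}\label{term}
e^{2\lambda V(z,\xi)+O(\log r)},\qquad(z,\xi)\in\Sigma.
\end{equation}
So the summands outside any fixed neighborhood of $0$ are exponentially smaller than $e^{2\lambda v_8}$.

\subsection{Asymptotics for the fundamental shadow link}

\begin{lemma}\label{6j}
On a neighborhood of $0\in\CC^6$ there are holomorphic functions $\phi_r=\big(8\sqrt{-\det G}\big)^{-1/2}+O(1/r)$ such that, for even colors with $z$ in this neighborhood,
$$R=\phi_r(z)\,e^{2\lambda W(z)}+O(e^{2\lambda(v_8-\epsilon)}).$$
\end{lemma}

\begin{proof}
Put $P_a=\prod_i2\sin a_i$ and $P_b=\prod_j2\sin b_j$. By (\ref{fine}) and (\ref{ab}), the factorials in (\ref{R}) are given by the values of $\Lambda_r$ at $a_i+\frac\pi{2r}$, $b_j+\frac\pi{2r}$ and $a_i+b_j$, and the powers of $\sqrt{r/2}$ cancel. So near $(z,\xi)=0$ the summand is $h_re^{2\lambda V}$, where $h_r=(P_aP_b)^{-1/4}+O(1/r)$ is holomorphic.

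Choose a small $\rho_0$ with $|V_\xi(0,\xi)|<2\pi$ on the square $|\re\xi|,|\im\xi|\leq\rho_0$. Let $\chi_0$ be a cutoff supported in $[-\rho_0,\rho_0]$ and equal to $1$ near $0$. By (\ref{term}) we may insert $\chi_0(\xi)$ in the sum. The Poisson summation formula then gives
$$R=\frac{\sqrt r}{2\pi}\sum_{\kappa\in\ZZ}\omega_r^\kappa\int\chi_0\,h_r\,e^{2\lambda(V+2\pi\ii\kappa\xi)}\,d\xi+O(e^{2\lambda(v_8-\epsilon)}),\qquad|\omega_r|=1.$$
On the square, $\re V(0,\xi)-2\pi|\im\xi|<v_8$ except at $\xi=0$. So for small $z$, Lemma \ref{saddle}(1) with $b=\rho_0\sgn\kappa$ and $N=2$ shows that the terms with $\kappa\neq0$ add up to $O(e^{2\lambda(v_8-\epsilon)})$. The term $\kappa=0$ is holomorphic in $z$, and we define $\phi_re^{2\lambda W}$ to be this term.

The hypotheses of Lemma \ref{saddle}(2) hold for $f=2V(0,\cdot)$, hence for $f=2V(z,\cdot)$ with $z$ small and complex. Since $V_\xi=\log(P_b/P_a)$, we have $P_a=P_b$ at $\xi(z)$, and (\ref{lead}) gives
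$$\phi_r=(P_aP_b)^{-1/4}(-V_{\xi\xi})^{-1/2}+O(1/r)=\big(\partial_\xi(P_a-P_b)\big)^{-1/2}+O(1/r).$$

It remains to evaluate this derivative, which is the discriminant computation of \cite{MY}. By analyticity we may take $z$ real. Expanding the products of sines gives
$$P_a-P_b=2\im\big(Ze^{\ii(2\xi-\sum z_e)}\big)+4Y,$$
where $Z=\sum_ie^{2\ii\tau_i}+\sum_je^{2\ii\eta_j}$ and $Y=\sum_{e=1}^3\sin z_e\sin z_{e+3}$. At a zero of $P_a-P_b$, the square of the derivative is therefore $16(|Z|^2-4Y^2)$. The vertices, the quadrilaterals and the empty set form a group of order $8$ under symmetric difference. Collecting the terms of $Z\bar Z$ by symmetric difference, we find
$$|Z|^2=8+8\sum_{\text{vertices}}\prod\cos z_e+8\sum_{\text{quadr.}}\Big(\prod\cos z_e+\prod\sin z_e\Big).$$
Hence $\frac14|Z|^2-Y^2$ equals
$$2+2\sum_{\text{vertices}}\prod\cos z_e+2\sum_{\text{quadr.}}\prod\cos z_e-\sum_{e=1}^3\sin^2z_e\sin^2z_{e+3}=-\det G.$$
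The derivative is positive at $z=0$, so it is $8\sqrt{-\det G}$.
\end{proof}

The exponents add up to the Neumann-Zagier potential:
\begin{equation}\label{potential}
\Psi(z)=\ii\CS(X)+\frac\ii2\sum_k\iota_kz_k^2+2\sum_sW(z_s).
\end{equation}
Indeed, the two sides agree at $0$. For small positive $z$ they have the same partial derivatives $-l_k+\ii\iota_kz_k$, by (\ref{NZ}), (\ref{long.hol}) and the Schl\"afli formula.

Every component of $\LF$ meets a tetrahedron, so $\re\Psi''(0)$ is negative definite. Fix a small $\rho>0$ such that $\re\Psi''$ is negative definite on
$$B=\{z\in\CC^n:|\re z_k|\leq\rho,\ |\im z_k|\leq\rho\}$$
and every $z_s$ with $z\in B$ lies in the neighborhood of Lemma \ref{6j}. Let $\chi(z)=\prod_k\chi_1(z_k)$, where $\chi_1$ is an even cutoff supported in $[-\rho,\rho]$ and equal to $1$ on $[-\frac\rho2,\frac\rho2]$. Put
$$g(z)=\prod_s\big(8\sqrt{-\det G(z_s)}\big)^{-1/2}.$$
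The functions $\Psi$, $\chi$ and $g$ are even in each variable.

\begin{proposition}\label{local}
There are functions $h_\nu$, $\nu\in\{0,\pm1\}^n$, holomorphic near $B$ and bounded there uniformly in $r$, such that $J_0\doteq F+O(e^{\lambda(2cv_8-\epsilon)})$ on $\Gamma^n\cap[-\pi,\pi]^n$, where
$$F=\chi\,e^{\lambda\Psi}\Big(g+\frac1r\sum_\nu h_\nu\,e^{2\pi\ii\lambda\nu\cdot z}\Big).$$
\end{proposition}

\begin{proof}
Let $g_r=\prod_s\phi_r(z_s)=g+O(1/r)$. By Proposition \ref{product}, (\ref{term}) and Lemma \ref{max}, we have $J_0=O(e^{\lambda(2cv_8-\epsilon)})$ outside $[-\frac\rho2,\frac\rho2]^n$. Together with Lemma \ref{6j} and (\ref{potential}), this gives
$$J_0\doteq\chi\,e^{\lambda\Psi}g_r+O(e^{\lambda(2cv_8-\epsilon)})\qquad\text{for even colors.}$$
For any $z\in\Gamma^n\cap(-\pi,\pi)^n$, exactly one $\sigma\in\{\pm1\}^n$ makes $\sigma z=(\sigma_kz_k)$ come from even colors. Since $(-1)^m=\sin\frac{\pi r}2\sin(2\pi\lambda z(m))$, this $\sigma$ is detected by
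$$\beta_\sigma(z)=\prod_k\tfrac12\big(1+\sigma_k\sin\tfrac{\pi r}2\sin(2\pi\lambda z_k)\big),$$
which is $1$ for this $\sigma$ and $0$ for the others. By evenness, the estimate holds for all colors once $g_r$ is replaced by $g(z)+\sum_\sigma\beta_\sigma(z)\,(g_r-g)(\sigma z)$. Expanding the sines in exponentials finishes the proof.
\end{proof}

\subsection{Critical points, critical values and torsion}\label{critical}
Fix $(M,L)$ and let $I=\{k:q_k\neq0\}$. For $k\notin I$ we orient $\Upsilon_k$ and $\gamma_k$ so that $p_k=\bar q_k=1$. For $w\in\RR^n$ put
$$f_w=\Psi(z)+\ii\sum_{k\in I}\frac{p_kz_k^2-2z_kw_k+\bar q_kw_k^2}{q_k}+\ii\sum_{k\notin I}\bar p_kw_k^2.$$
We regard $f_w$ as a function of $z_I=(z_k)_{k\in I}$, with $z_k=w_k$ for $k\notin I$. By (\ref{NZ}), the cone angle equations $\HH(\Upsilon_k)=2\ii w_k$ read
\begin{equation}\label{cone}
2\ii p_kz_k+q_k\partial_k\Psi(z)=2\ii w_k,\qquad k=1,\dots,n.
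\end{equation}
They say that $z_k=w_k$ for $k\notin I$ and that $z_I$ is a critical point of $f_w$. Their Jacobian is
\begin{equation}\label{jac}
\det\Big(\frac{\partial\HH(\Upsilon_j)}{\partial\HH(u_k)}\Big)=\det f_w''\prod_{k\in I}\frac{q_k}{2\ii}.
\end{equation}
It does not vanish on $B$, because the real part of $f''_w$ is a principal submatrix of $\re\Psi''$ and so is negative definite. Thus a solution $z^*=z^*(w)$ inside $B$ persists, and varies analytically, as $w$ varies slightly.

Let $\mathcal V(w)=f_w(z^*)$. At $z^*$, equation (\ref{cone}) gives $\HH(v_k)=2\ii(w_k-p_kz_k)/q_k$ and $\HH(\gamma_k)=2\ii(\bar q_kw_k-z_k)/q_k$ for $k\in I$. For $k\notin I$ it gives $\HH(\gamma_k)=\HH(v_k)+2\ii\bar p_kw_k$. In both cases the $k$-th quadratic term of $f_w$ equals $\frac12(w_k\HH(\gamma_k)-z_k\HH(v_k))$. Comparing with (\ref{VCS}), and differentiating $f_w$ in $w_k$, we obtain
\begin{equation}\label{value}
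\mathcal V(\boldsymbol\theta/2)=\Vol+\ii\CS,\qquad\frac{\partial\mathcal V}{\partial w_k}=\HH(\gamma_k).
\end{equation}

\subsection{Estimate of the Fourier coefficients}

\begin{proposition}\label{asym}
There is a $\delta>0$, depending only on $\LF$, with the following property. Suppose that $w^0\in(-\frac\pi2,\frac\pi2)^n$ and that (\ref{cone}) with $w=w^0$ has a solution with all $|z^*_k|<\delta$. Then, uniformly for $w\in\Gamma^n$ near $w^0$,
$$J_{M,L}(w)\doteq\frac{e^{\lambda\mathcal V(w)}}{\sqrt{\pm\mathbb T(z^*(w))}}\Big(1+O\Big(\frac1r\Big)\Big).$$
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1: Choice of $\delta$.}
Take $\delta<\frac\rho2$ and write $z^*=a^*+\ii b$. For $k\in I$, (\ref{cone}) and $\Psi'(0)=0$ give
$$\frac{p_kz_k^*-w_k}{q_k}=\frac\ii2\partial_k\Psi(z^*)=O(\delta).$$
In this step all implied constants depend only on $\LF$. Taking real and imaginary parts, we see that $(p_ka_k^*-w_k)/q_k$ and $p_kb_k/q_k$ are $O(\delta)$. So for $a_I\in[-\rho,\rho]^I$ and $t\in[0,1]$,
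\begin{align*}
\re f_w(a+\ii tb)&=\re\Psi(a+\ii tb)-2t\sum_{k\in I}\Big(\frac{p_kb_k}{q_k}(a_k-a_k^*)+b_k\frac{p_ka_k^*-w_k}{q_k}\Big)\\
&=\re\Psi(a)+O(\delta).
\end{align*}
In particular $\re f_w(z^*)=2cv_8+O(\delta)$. By strict concavity, $\re\Psi\leq2cv_8-\epsilon$ on $\supp\nabla\chi$. Fix an $\epsilon$ for which this and Proposition \ref{local} both hold. Then fix $\delta$ so that the $O(\delta)$ terms in these two estimates for $\re f_w$ are less than $\epsilon/3$.

With this choice $f_w$ satisfies the hypotheses of Lemma \ref{saddle}(2) on $K=[-\rho,\rho]^I$. Moreover, by Propositions \ref{poisson} and \ref{local}, $J_{M,L}(w)\doteq(\Pi UF)(w)$ up to an error exponentially smaller than $e^{\lambda\mathcal V(w)}$.

\medskip
\noindent\textbf{Step 2: The Fourier coefficients.}
For $\omega\in\RR^I$ put
$$\mathcal I(h,\omega)=\prod_{k\in I}\sqrt{\frac\lambda{\pi|q_k|}}\int\chi\,h\,e^{\lambda(f_w+\ii\zeta\cdot z_I)}\,dz_I,\qquad\zeta_k=\frac{2(w_k-\omega_k)}{q_k}.$$
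In the sum $(\Pi UF)(w)$, only the $\kappa$ with $\kappa_k=0$ for all $k\notin I$ contribute, because of the support of $F$. The term $g$ of $F$ gives $\mathcal I(g,w)$ for $\kappa=0$, and a unimodular multiple of $\mathcal I(g,w+2\pi\kappa)$ in general. The term $h_\nu$ gives unimodular multiples of $\frac1r\mathcal I(h_\nu,\omega)$ with $\omega_k=w_k+2\pi\kappa_k-\pi q_k\nu_k$. So every frequency has the form $\omega=w+\pi l$ with $l\in\ZZ^I$, and each $l$ occurs at most $3^n+1$ times.

\medskip
\noindent\textbf{Step 3: The terms with $l=0$.}
By (\ref{lead}), (\ref{jac}) and (\ref{torsion}),
$$\mathcal I(g,w)=e^{\lambda\mathcal V(w)}\Bigg(\frac{g(z^*)}{\sqrt{\det(-f_w''(z^*))\prod_{k\in I}\frac{|q_k|}2}}+O\Big(\frac1r\Big)\Bigg)\doteq\frac{e^{\lambda\mathcal V(w)}}{\sqrt{\pm\mathbb T(z^*)}}\Big(1+O\Big(\frac1r\Big)\Big).$$
The other terms with $l=0$ carry the factor $\frac1r$, so by (\ref{lead}) they are $O(r^{-1}|e^{\lambda\mathcal V(w)}|)$.

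\medskip
\noindent\textbf{Step 4: The terms with $l\neq0$.}
Since $|w_k|<\frac\pi2$, we have
\begin{equation}\label{gap}
|\omega_k|-|w_k|\geq(\pi-2|w_k|)\,|l_k|\geq0.
\end{equation}
As $\Psi$ and $\chi$ are even, the substitution $z_k\mapsto-z_k$ replaces $\omega_k$ by $-\omega_k$ and $h$ by its reflection. By (\ref{gap}), one of the two numbers $w_k\pm\omega_k$ is non-negative and the other is non-positive. We can therefore choose the signs so that $\zeta_kb_k\geq0$ for all $k\in I$. For any choice, (\ref{gap}) gives $|\zeta|\geq c_1|l|$, with $c_1>0$ independent of $r$ and $l$. By (\ref{rest}) with $N=n+1$, these terms add up to at most a constant times
$$|e^{\lambda\mathcal V(w)}|\sum_{l\neq0}(\sqrt\lambda\,|l|)^{-n-1}=O(r^{-1}|e^{\lambda\mathcal V(w)}|).\qedhere$$
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$ from Proposition \ref{asym}. The given cone structure solves (\ref{cone}) for $w^0=\boldsymbol\theta/2$, with $|z_k^*|=\frac12|\HH(u_k)|<\delta$. For large $r$, the metric $M^{(r)}$ is the one given by $z^*(\boldsymbol\theta^{(r)}/2)$. Put
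$$w_k=\mu_kz(m_k^{(r)})=\frac{\theta_k^{(r)}}2+\frac{2\pi\mu_k}r.$$
Then $w\to w^0$, and $\RT_r(M,L,\mathbf m^{(r)})=J_{M,L}(w)$ by evenness. By (\ref{value}) and Taylor's formula,
$$\lambda\mathcal V(w)=\frac r{4\pi}\big(\Vol(M^{(r)})+\ii\CS(M^{(r)})\big)+\frac12\sum_k\mu_k\HH^{(r)}(\gamma_k)+O\Big(\frac1r\Big).$$
Also $\mathbb T(z^*(w))=\mathbb T^{(r)}(1+O(1/r))$. Proposition \ref{asym} now gives Conjecture \ref{conj}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{small} and \ref{long}]
For $w=0$, (\ref{cone}) has the solution $z=0$. By Section \ref{critical} it has a small solution for all small $w$, which gives Theorem \ref{small}. By Thurston's Dehn filling theorem \cite{T,NZ}, there is a $C$ such that generalized filling coefficients which are all either infinite or of norm greater than $C$ are realized with all $|\HH(u_k)|<\delta$. The angles $\theta_k\in[0,\pi)$ correspond to the coefficients $\frac{2\pi}{\theta_k}(p_k,q_k)$, and Theorem \ref{long} follows.
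\end{proof}

\begin{remark}
The bound $\theta_k<\pi$ enters the estimates only in (\ref{gap}), and only because the terms $h_\nu$ with $\nu\neq0$ can shift the frequency by odd multiples of $\pi$. These terms measure the failure of $g_r$ to be even, which is the kind of defect controlled by the reflection estimates of \cite{S,MWYY}.
\end{remark}

\end{document}
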